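\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ci}{c_{\mathrm{in}}}
\newcommand{\co}{c_{\mathrm{out}}}

\title[Stability of acoustic black holes]{On the stability of rotating acoustic black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the draining bathtub vortex, the standard model of a rotating acoustic black hole, is mode stable at every rotation rate. This settles a problem left open by Cardoso, Lemos and Yoshida in 2004. We also find the optimal upper bound for superradiant amplification, which shows that the gain always stays below $100\%$. From this bound we derive boundedness of the energy and integrated local energy decay, without symmetry assumptions. The proofs rest on a transformation of the radial equation into a Dirac system.
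\end{abstract}

\maketitle

\section{Introduction}

\noindent A wave that scatters off a rotating black hole may return with more energy than it brought in. This effect, called superradiance, is the main obstruction to proving stability. The conserved energy is indefinite, so it does not prevent a wave from feeding on the rotation and growing exponentially. Whether this happens depends on the global structure of the equation.

Unruh \cite{U81} observed that sound in a moving fluid obeys the wave equation of a curved spacetime. The basic rotating example is the draining bathtub vortex \cite{V98}, which also describes long surface waves \cite{SU02}. It is superradiant \cite{BM03}, and amplification by a draining vortex has been measured in a water tank \cite{T17}. In contrast to the Kerr family, its rotation rate has no upper limit. In this paper we prove linear stability for the entire family.

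\subsection{The draining bathtub vortex}
We choose units in which the wave speed and the strength of the drain equal $1$. In cylindrical coordinates $(r,\theta,x_3)$ the fluid velocity is
\[ \mathbf v=-\frac1r\,\mathbf e_r+\frac Cr\,\mathbf e_\theta,\qquad C\in\R, \]
and small perturbations of the velocity potential satisfy
\begin{equation}\label{eq:wave}
\Box\Phi:=\Delta\Phi-(\partial_t+\mathbf v\cdot\nabla)^2\Phi=0 .
\end{equation}
The cylinder $r=1$ is a horizon with angular velocity $C$ and surface gravity $1$. We study Eq.~\eqref{eq:wave} in the exterior $r\geq1$, where no boundary condition is required. The conserved energy density fails to be positive in the ergoregion $r^2<1+C^2$. Solutions independent of $x_3$ are called \emph{planar}.

A WKB computation by Berti, Cardoso and Lemos \cite{BCL04} suggested that the vortex might become unstable for large $C$. Cardoso, Lemos and Yoshida \cite{CLY04} then computed quasinormal frequencies from a Frobenius recurrence and found no instability, although some counter-rotating overtones could not be followed to large $C$. They pointed out that an analytic proof was missing. To our knowledge, none has been given since.

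\subsection{The mode stability problem}
For $m\in\Z$, $q\in\R$ and $\Im\omega\geq0$ we insert the ansatz
\[ \Phi=e^{-i\omega t+im\theta+iqx_3}\,r^{i\mu}\,h(y),\qquad y=r^2-1,\quad \mu=mC, \]
into Eq.~\eqref{eq:wave}. This gives
\begin{equation}\label{eq:h}
4yh''+4(1-ik)h'+\Big(\nu^2-\frac{\lambda^2}{1+y}\Big)h=0,
\end{equation}
where
\[ k=\omega-\mu,\qquad \lambda=\sqrt{m^2+\mu^2},\qquad \nu^2=\omega^2-q^2 . \]
We assume $\nu\neq0$. If $\nu^2>0$ we give $\nu$ the sign of $\omega$, and otherwise we take $\Im\nu>0$. The Frobenius indices at $y=0$ are $0$ and $ik$, and $\Re(ik)\leq0$. Hence there is exactly one solution that is smooth at the horizon and satisfies $h(0)=1$. From now on $h$ denotes this solution. It is holomorphic off $(-\infty,-1]$.

The function $\varphi(\rho)=\rho^{-ik}h(\rho^2)$ solves
\begin{equation}\label{eq:phi}
\varphi''+\frac1\rho\varphi'+\Big(\nu^2+\frac{k^2}{\rho^2}-\frac{\lambda^2}{1+\rho^2}\Big)\varphi=0 .
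\end{equation}
All solutions of Eq.~\eqref{eq:phi} grow at most exponentially in the sector $|\arg\rho|\leq\pi/4$. For $n=\pm\nu$ with $\Im n\geq0$ there is a unique solution with
\begin{equation}\label{eq:jost}
\varphi_n(\rho)=\rho^{-1/2}e^{in\rho}\big(1+O(\rho^{-1})\big),\qquad \rho\to\infty,
\end{equation}
uniformly in this sector, see \cite[Ch.~7]{O74}. We call $\varphi_\nu$ \emph{outgoing}.

\begin{definition}
A frequency $\omega$ with $\Im\omega\geq0$ and $\omega^2\neq q^2$ is \emph{unstable} if $\varphi$ is a multiple of $\varphi_\nu$. The vortex is \emph{mode stable} if there is no unstable frequency for any $m\in\Z$ and $q\in\R$.
\end{definition}

For real $\omega$ with $|\omega|>|q|$ we write $\varphi=\ci\varphi_{-\nu}+\co\varphi_\nu$ and define the reflection coefficient $\cR=\co/\ci$. Since $\Im(\rho\bar\varphi\varphi')$ is constant,
\begin{equation}\label{eq:flux}
\nu\big(|\ci|^2-|\co|^2\big)=k .
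\end{equation}
Thus the wave is amplified exactly when $\omega k<0$. In this range Eq.~\eqref{eq:flux} neither bounds $\cR$ nor excludes $\ci=0$. By the symmetry $(\omega,m)\mapsto(-\omega,-m)$ it is enough to study $\cR$ for $\omega>0$.

\subsection{The main results}

\begin{thm}\label{thm:mode}
The draining bathtub vortex is mode stable for every $C\in\R$.
\end{thm}

\begin{thm}\label{thm:gain}
If $|q|<\omega<mC$, then
\begin{equation}\label{eq:gain}
0<|\cR|^2-1<\tanh\big(\pi(mC-\omega)\big).
\end{equation}
In particular, $|\cR|^2<2$. The upper bound is optimal: if $m\neq0$, $q$ and $k<0$ are fixed and $mC\to+\infty$, then $|\cR|^2-1\to\tanh(\pi|k|)$.
\end{thm}

In the next statement $\partial\Phi=(\partial_t\Phi,\nabla\Phi)$, and integrals and Sobolev norms are taken in the plane.

\begin{thm}\label{thm:decay}
Let $C\in\R$ and $R>1$. Let $\Phi$ be a smooth planar solution of Eq.~\eqref{eq:wave} on $t\geq0$, $r\geq1$ whose data $(\Phi_0,\Phi_1)=(\Phi,\partial_t\Phi)|_{t=0}$ vanish for $r\geq R$. Then
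\[ \sup_{t\geq0}\int_{r\geq1}|\partial\Phi|^2\,dx+\int_0^\infty\!\!\int_{1\leq r\leq R}|\partial\Phi|^2\,dx\,dt\lesssim\|\Phi_0\|_{H^4}^2+\|\Phi_1\|_{H^3}^2, \]
with a constant that depends only on $C$ and $R$.
\end{thm}

We have not tried to minimize the loss of derivatives in Theorem \ref{thm:decay}.

The idea of proving mode stability through an integral transformation to a partner problem is due to Whiting \cite{W89}, who treated the Kerr metric. It was extended to real frequencies in \cite{S15,AMPW17}. Eq.~\eqref{eq:h} is a reduced confluent Heun equation. Giorgi and Grassi \cite{GG26} recently proved an isospectrality between such equations and doubly confluent ones, and applied it to five-dimensional Myers--Perry black holes. Our transformation is of this type, although we do not use their result. The new observation is that for the vortex the partner is a Dirac system with a reflection symmetry. Its current gives Theorem \ref{thm:mode}, and its symmetry gives Theorem \ref{thm:gain}.

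The amplification has previously been studied numerically \cite{BCL04,BCP20} and by WKB methods \cite{PW20}. The value $|\cR|^2=2$ is what WKB heuristics predict at the top of a barrier, and the review \cite{BCP20} remarks that gains above $100\%$ are very hard to achieve. We know of no earlier rigorous bound for the vortex. The passage from real frequencies to decay follows the general strategy of \cite{S15,DRS16}. Here it is short, because Theorem \ref{thm:gain} bounds the Wronskian at all frequencies at once.

\section{Removal of superradiance}

\noindent We replace Eq.~\eqref{eq:h} by a problem whose current does not depend on the sign of $\omega k$.

\subsection{Interlude on the Dirac equation}
A one-dimensional Dirac field with real mass $\lambda$ satisfies
\begin{equation}\label{eq:model}
a'=iKa+\lambda b,\qquad b'=-iKb+\lambda a,
\end{equation}
where $K(x)$ is the frequency minus the electric potential. One computes
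\[ (|a|^2-|b|^2)'=-2\,\Im K\,(|a|^2+|b|^2). \]
The real part of $K$ does not appear. For a scalar wave, in contrast, the current is proportional to the local frequency and changes sign with it. This is the familiar reason why fermions are not superradiant.

\subsection{The Dirac partner}
Let $n=\pm\nu$ with $\Im n\geq0$, and set
\[ \alpha=-ik,\qquad \gamma=2i/n . \]
Then $\Re\alpha\geq0$ and $\Re\gamma\geq0$. For $\Re z>0$ we define
\begin{equation}\label{eq:AB}
\begin{split}
A(z)&=-\frac{i\lambda}{n}\int_0^\infty e^{-z\xi}\,\xi^\alpha\,\frac{h(\gamma\xi)}{1+\gamma\xi}\,d\xi,\\
B(z)&=z\int_0^\infty e^{-z\xi}\,\xi^\alpha\,h(\gamma\xi)\,d\xi .
\end{split}
\end{equation}
The function $h(\gamma\xi)$ and its derivatives are $O(e^{c\sqrt\xi})$ for some $c$. Hence $A$ and $B$ are holomorphic, and $A$ and $B/z$ are bounded on $\Re z\geq1$.

\begin{prop}\label{prop:partner}
We have
\begin{equation}\label{eq:dirac}
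zA'=-\frac{inz}{2}A+\frac\lambda2B,\qquad zB'=\Big(\frac{in}{2z}+ik\Big)B+\frac\lambda2A .
\end{equation}
Moreover, $A(z)\to0$ and $z^\alpha B(z)\to\Gamma(1+\alpha)$ as $z\to+\infty$.
\end{prop}

\begin{proof}
Denote the two integrals in \eqref{eq:AB} by $G$ and $H$, so that $A=-i\lambda G/n$ and $B=zH$. Clearly $H=G-\gamma G'$, which is the first equation in \eqref{eq:dirac}. In the variable $\xi$, Eq.~\eqref{eq:h} reads
\[ \partial_\xi\big(\xi^{1+\alpha}\partial_\xi h\big)=-\frac\gamma4\,\xi^\alpha\Big(n^2-\frac{\lambda^2}{1+\gamma\xi}\Big)h . \]
We multiply by $e^{-z\xi}$ and integrate by parts twice. There are no boundary terms since $\Re\alpha\geq0$, and we obtain
\[ z^2H'+(1+\alpha)zH=\frac\gamma4\big(n^2H-\lambda^2G\big). \]
This is the second equation. The limits follow from Watson's lemma and $h(0)=1$.
\end{proof}

By Eq.~\eqref{eq:dirac}, the current $j=|A|^2-|B|^2$ satisfies
\begin{equation}\label{eq:current}
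zj'=(\Im n)\,z|A|^2+\Big(\frac{\Im n}{z}+2\Im\omega\Big)|B|^2\geq0,\qquad z>0 .
\end{equation}

\section{Absence of unstable frequencies}

\begin{proof}[Proof of Theorem \ref{thm:mode}]
Suppose that $\omega$ is unstable and take $n=\nu$. On the ray $\rho=\sqrt{\gamma\xi}$ we have
\[ \arg(\nu\rho)=\tfrac\pi4+\tfrac12\arg\nu\in[\tfrac\pi4,\tfrac{3\pi}4]. \]
By \eqref{eq:jost}, $h(\gamma\xi)=O(e^{-c\sqrt\xi})$ with $c>0$. The integrals in \eqref{eq:AB} therefore converge at $z=0$. Thus $A(0+)$ exists, $B(0+)=0$, and $j(0+)\geq0$. Since $j$ is nondecreasing and $A(z)\to0$ at infinity, $j$ vanishes identically.

If $\Im\omega>0$, then \eqref{eq:current} forces $B\equiv0$, which contradicts Proposition \ref{prop:partner}. If $\omega$ is real, the same proposition gives $j(\infty)=-|\Gamma(1-ik)|^2\neq0$, again a contradiction.
\end{proof}

\section{The amplification bound}

\noindent Throughout this section $|q|<\omega<\mu$. Thus $\nu>0$, $k<0$ and $m\neq0$. We now use the other root, $n=-\nu$. By \eqref{eq:current} the current is constant,
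\begin{equation}\label{eq:j}
j=-|B(\infty)|^2=-|\Gamma(1-ik)|^2=-\frac{\pi k}{\sinh\pi k}.
\end{equation}
Here and below $|B(\infty)|$ and $|B(0+)|$ denote the limits of $|B|$. A saddle point computation, carried out in \S\ref{app:saddle}, gives
\begin{equation}\label{eq:B0}
|B(0+)|^2=2\pi\nu\,e^{\pi k}|\co|^2 .
\end{equation}
Let $\cT=|B(\infty)|^2/|B(0+)|^2\in(0,1]$ be the transmission probability of the partner problem. From \eqref{eq:flux}, \eqref{eq:j} and \eqref{eq:B0} we get
\begin{equation}\label{eq:RT}
|\cR|^{-2}=1+\frac{k}{\nu|\co|^2}=1-\big(1-e^{-2\pi|k|}\big)\cT .
\end{equation}
The upper bound in \eqref{eq:gain} is therefore equivalent to $\cT<\frac12$.

To expose the symmetry we set
\[ z=e^{2x},\qquad \Theta=\tfrac\nu2\cosh2x+kx,\qquad (a,b)=e^{-i\Theta}(A,B). \]
Then Eq.~\eqref{eq:dirac} turns into Eq.~\eqref{eq:model} with the \emph{even} function
\[ K(x)=\nu\cosh2x+|k| . \]
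The combinations $u=b-ia$ and $w=a-ib$ satisfy
\begin{equation}\label{eq:uw}
u'=(K+\lambda)w,\qquad w'=-(K-\lambda)u .
\end{equation}

\begin{lem}\label{lem:angle}
The number $\zeta=\overline{u(0)}\,w(0)$ satisfies $\Im\zeta<0$ and
\[ \cT=(\Im\zeta)^2/|\zeta|^2 . \]
\end{lem}

\begin{proof}
We have $\Im(\bar uw)=|a|^2-|b|^2=-|B(\infty)|^2$. Since $K$ is even, Eq.~\eqref{eq:model} shows that $a(x)a(-x)+b(x)b(-x)$ is constant. At $x=0$ its modulus is $|a^2+b^2|=|uw|=|\zeta|$. As $x\to\infty$ we have $a(x)\to0$, while $a(-x)$ stays bounded by \eqref{eq:j} and \eqref{eq:B0}. Hence $|\zeta|=|B(\infty)|\,|B(0+)|$, and the claim follows.
\end{proof}

It remains to locate $\arg\zeta$. We do this by Green's transform along a complex ray \cite[Ch.~8]{H76}, after a suitable change of unknowns. Set
\[ \sigma=\lambda+\nu+|k|,\qquad \delta=\lambda-\nu-|k|,\qquad \varepsilon=2\nu/\sigma . \]
Since $\nu+|k|\leq\omega+|k|=\mu<\lambda$, we have
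\begin{equation}\label{eq:param}
0<\varepsilon<1,\qquad \sigma\delta=\lambda^2-(\nu+|k|)^2\geq m^2\geq1 .
\end{equation}
With $\eta=\sinh x$ and $Y=\eta^2$, the coefficients in Eq.~\eqref{eq:uw} are $K+\lambda=\sigma(1+\varepsilon Y)$ and $K-\lambda=2\nu Y-\delta$. We define
\[ U=\frac{u}{(1+Y)^{1/4}},\qquad W=\frac1{(1+Y)^{1/4}}\Big(\sigma\sqrt{1+Y}\,w-\frac{\eta\,u}{2(1+\varepsilon Y)}\Big). \]
Using $\partial_x=\sqrt{1+Y}\,\partial_\eta$ one finds
\begin{equation}\label{eq:UW}
\partial_\eta U=pW,\qquad \partial_\eta W=-PU,\qquad p=\frac{1+\varepsilon Y}{1+Y},
\end{equation}
where
\begin{equation}\label{eq:P}
P=2\nu\sigma Y-\sigma\delta+\frac{1-\varepsilon Y}{2(1+\varepsilon Y)^2}-\frac{Y}{4(1+Y)(1+\varepsilon Y)} .
\end{equation}

\begin{lem}\label{lem:ray}
We have $\Re\zeta<\Im\zeta$.
\end{lem}

\begin{proof}
We continue $U$ and $W$ along the ray $\eta=\ell e^{-i\pi/4}$, $\ell\geq0$, on which $Y=-i\tau$ with $\tau=\ell^2$. There $\Re x\geq0$ and $|\Im x|\leq\pi/2$. Thus $|z|\geq1$, and the identity $z+z^{-1}=2+4Y$ gives $\Re z\geq1$ and $|z|\leq3+4\tau$. So the continuation is given by \eqref{eq:AB}, and $A,B=O(1+\tau)$. Since $|e^{-i\Theta}|=e^{-\nu\tau+k\Im x}$, both $U$ and $W$ tend to $0$ as $\ell\to\infty$.

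By Eq.~\eqref{eq:UW}, the function $J=e^{-i\pi/4}\,\overline UW$ satisfies
\begin{equation}\label{eq:J}
\frac{dJ}{d\ell}=\bar p\,|W|^2+iP\,|U|^2 .
\end{equation}
From \eqref{eq:param} and \eqref{eq:P} we obtain
\[ \Im\bar p=-\frac{(1-\varepsilon)\tau}{1+\tau^2}\leq0 \]
and
\[ \Re P=-\sigma\delta+\frac{1-3\varepsilon^2\tau^2}{2(1+\varepsilon^2\tau^2)^2}-\frac{(1+\varepsilon)\tau^2}{4(1+\tau^2)(1+\varepsilon^2\tau^2)}\leq-\frac12 . \]
Hence $\frac{d}{d\ell}\Im J\leq-\frac12|U|^2$. As $J(\infty)=0$ and $U(0)\neq0$, it follows that $\Im J(0)>0$. This is the claim, because $J(0)=\sigma e^{-i\pi/4}\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gain}]
Lemmas \ref{lem:angle} and \ref{lem:ray} give $\Re\zeta<\Im\zeta<0$. Hence $0<\cT<\frac12$, and \eqref{eq:gain} follows from \eqref{eq:RT}.

For optimality we must show that $\cT\to\frac12$ as $\mu\to\infty$ with $m,q,k$ fixed. In this limit
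\[ N:=2\nu\sigma\to\infty,\qquad \sigma\delta=m^2+(\omega-\nu)(\mu+\nu+|k|)\to m^2+q^2 . \]
On the ray we have $\Re p>0$, and \eqref{eq:P} gives $|\Im P+N\tau|\leq2\tau$. For $N\geq2$, Eq.~\eqref{eq:J} then shows that $\Re J$ is nondecreasing, so $\Re J\leq0$ on the whole ray.

We rescale by $\ell=N^{-1/4}\varsigma$ and $Z=N^{-1/4}e^{-i\pi/4}W$. Then $J=N^{1/4}\,\overline UZ$ and
\[ \partial_\varsigma U=(1+o(1))Z,\qquad \partial_\varsigma Z=(\varsigma^2+o(1))U, \]
locally uniformly in $\varsigma\geq0$. Normalize $(U,Z)$ to have length $1$ at $\varsigma=0$. Every subsequential limit is a nontrivial solution of $U''=\varsigma^2U$ with $(|U|^2)'\leq0$. It is therefore a multiple of the positive decreasing solution, and $\overline{U(0)}U'(0)<0$. Consequently $J(0)/|J(0)|\to-1$. This means $\zeta/|\zeta|\to-e^{i\pi/4}$, and Lemma \ref{lem:angle} yields $\cT\to\frac12$.
\end{proof}

\section{Boundedness and decay}

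\noindent From now on $q=0$ and $\nu=\omega$. Let $f\in L^2(1,R)$, extended by zero. By Theorem \ref{thm:mode}, for $\Im\omega\geq0$ and $\omega\neq0$ the equation
\[ \Box\big(e^{-i\omega t+im\theta}F(r)\big)=e^{-i\omega t+im\theta}f(r) \]
has a unique solution that is $H^1$ near $r=1$ and outgoing at infinity. We denote its restriction to $(1,R)$ by $S_m(\omega)f$. The norm of $L^2(1,R)$, and the corresponding operator norm, are written $\|\cdot\|$.

\begin{lem}\label{lem:fixed}
For fixed $m$, the operator $S_m(\omega)$ is holomorphic in $\Im\omega>0$ and continuous in $\{\Im\omega\geq0\}\setminus\{0\}$. On the latter set, $\|S_m(\omega)\|$ is bounded if $m\neq0$, and $\|S_0(\omega)\|\lesssim\log(2+|\omega|^{-1})$.
\end{lem}

This qualitative statement is proved in \S\ref{app:fixed}. The main point is a bound that is uniform in $m$.

\begin{prop}\label{prop:uniform}
For $|m|\geq2$ and real $\omega\notin\{0,\mu\}$ we have
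\[ \|S_m(\omega)\|\lesssim|\omega|+|m|, \]
with a constant that depends only on $C$ and $R$.
\end{prop}

We use the tortoise coordinate $s=r+\frac12\log\frac{r-1}{r+1}$ and write $X=r^{-2}$, $\langle s\rangle=1+|s|$. The function $\psi=r^{1/2-i\mu}y^{-ik/2}F$ satisfies
\begin{equation}\label{eq:psi}
\psi''+Q\psi=g,\qquad g=(1-X)\,r^{1/2-i\mu}y^{-ik/2}f,
\end{equation}
where primes denote $s$-derivatives and
\begin{align*}
Q&=(\omega-\mu X)^2-(1-X)\big((m^2-\tfrac14)X+\tfrac54X^2\big)\\
&=\omega^2-(2\omega\mu+m^2-\tfrac14)X+(\lambda^2-\tfrac32)X^2+\tfrac54X^3 .
\end{align*}
Under the hypotheses of Proposition \ref{prop:uniform}, $Q$ is real and convex in $X$. As a function of $s$ it is therefore first nonincreasing and then nondecreasing, where one of the two ranges may be empty. Its limits at $-\infty$ and $+\infty$ are $k^2>0$ and $\omega^2>0$. For $g\in L^1(\R)$, all solutions of Eq.~\eqref{eq:psi} are bounded along with their derivatives, and
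\[ \cE=|\psi'|^2+Q|\psi|^2 \]
has limits $\cE_\pm$ at $\pm\infty$.

\begin{lem}\label{lem:ode}
Under the hypotheses of Proposition \ref{prop:uniform}, every solution of Eq.~\eqref{eq:psi} satisfies
\[ |\psi(s)|\lesssim\langle s\rangle\big(\cE_-^{1/2}+\cE_+^{1/2}+\|g\|_{L^1}\big) \]
with an absolute constant.
\end{lem}

\begin{proof}
We may assume that $\psi$ and $g$ are real. Let $M=\sup|\psi'|$. Let $[s_1,s_2]$ be the set where $Q\leq0$. If this set is empty, let $s_1=s_2\in[-\infty,\infty]$ be the point where $Q$ is minimal. Since $\cE'=Q'\psi^2+2\psi'g$, we have
\[ \psi'^2\leq\cE\leq\cE_-+\cE_++2M\|g\|_{L^1}\qquad\text{outside }(s_1,s_2). \]
Now let $s\in(s_1,s_2)$, and suppose that $\psi(s)\geq0$ and $\psi'(s)>\|g\|_{L^1}$. To the right of $s$ we have $\psi''\geq g$ as long as $\psi\geq0$. So $\psi$ increases up to $s_2$, and $\psi'(s)\leq\psi'(s_2)+\|g\|_{L^1}$. The other sign combinations follow by reflecting $\psi$ or $s$. Altogether,
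\[ M\lesssim\cE_-^{1/2}+\cE_+^{1/2}+\|g\|_{L^1}. \]

It remains to bound $\psi(0)$. Fix a nonzero $\chi\in C_c^\infty(-1,1)$ with $\chi\geq0$, and set $L^2=\int\chi Q^2\,ds$. All norms on cubic polynomials in $X$ are equivalent, and $Q$ has leading coefficient $\frac54$. Hence $L\gtrsim1$ and $\|Q\|_{C^1[-1,1]}\lesssim L$. Testing Eq.~\eqref{eq:psi} with $\chi Q$ gives
\[ L^2\psi(0)=\int\chi Qg+\int(\chi Q)'\psi'-\int\chi Q^2\big(\psi-\psi(0)\big). \]
Thus $|\psi(0)|\lesssim M+\|g\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Let $\psi_-\sim e^{-iks}$ at $-\infty$ and $\psi_+\sim e^{i\omega s}$ at $+\infty$ be the homogeneous solutions, and let $\cW$ be their Wronskian. Up to a phase, $\psi_-=r^{1/2}\varphi$, so $|\cW|=2|\omega||\ci|$. We have $|\co|^2<2|\ci|^2$, by \eqref{eq:flux} if $\omega k>0$ and by Theorem \ref{thm:gain} if $\omega k<0$. Inserting this into \eqref{eq:flux} gives $|k|\leq|\omega||\ci|^2$, that is,
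\begin{equation}\label{eq:wronski}
|\cW|^2\geq4|\omega k| .
\end{equation}
For the solution $\psi_-/\cW$ it follows that
\[ \cE_-=\frac{2k^2}{|\cW|^2}\leq\frac{|k|}{2|\omega|},\qquad \cE_+=\frac{2\omega^2(|\ci|^2+|\co|^2)}{|\cW|^2}\leq\frac32 . \]
Next, write $\psi_+\sim d_1e^{iks}+d_2e^{-iks}$ at $-\infty$. Then $|\cW|=2|k||d_1|$ and $k(|d_1|^2-|d_2|^2)=\omega$. For $\psi_+/\cW$ we therefore get
\[ \cE_+=\frac{2\omega^2}{|\cW|^2}\leq\frac{|\omega|}{2|k|},\qquad \cE_-\leq\frac{4k^2|d_1|^2+2|\omega k|}{|\cW|^2}\leq\frac32 . \]
Lemma \ref{lem:ode} with $g=0$ now yields
\[ \frac{|\omega\psi_-(s)|+|k\psi_+(s)|}{|\cW|}\lesssim(|\omega|+|k|)\langle s\rangle . \]

Let $\psi$ correspond to $F=S_m(\omega)f$. By variation of constants,
\[ \cE_+=2\Big|\frac\omega\cW\int\psi_-g\Big|^2,\qquad \cE_-=2\Big|\frac k\cW\int\psi_+g\Big|^2 . \]
A second application of Lemma \ref{lem:ode} gives
\[ |\psi(s)|\lesssim(1+|\omega|+|k|)\,\langle s\rangle\,\|\langle s\rangle g\|_{L^1}. \]
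Finally, $|g|\,ds=r^{1/2}|f|\,dr$, and $\langle s\rangle$ belongs to $L^2((1,R),dr)$ because it is only logarithmically singular at $r=1$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $\chi(t)$ be smooth, with $\chi=0$ near $t=0$ and $\chi=1$ for $t\geq1$. The function $f=\Box(\chi\Phi)$ is smooth and supported in $0\leq t\leq1$. After enlarging $R$, we may assume that $f$ vanishes for $r\geq R$ and that $R\geq3\sqrt{1+C^2}$. The standard energy estimates on $0\leq t\leq1$ give
\[ \|f\|_{H^3_{t,x}}\lesssim\|\Phi_0\|_{H^4}+\|\Phi_1\|_{H^3}. \]

Let $\hat f_m(\omega)$ be the Fourier transform of $f$ in $(t,\theta)$. It is entire and decays rapidly in horizontal strips. Since the energy grows at most exponentially, the transform of $\chi\Phi$ exists for large $\Im\omega$, belongs to $H^1$, and hence equals $S_m(\omega)\hat f_m(\omega)$ on $(1,R)$. By Lemma \ref{lem:fixed} we can move the contour in the inversion formula to the real axis. Thus $F=S_m(\omega)\hat f_m(\omega)$, $\omega\in\R$, is the Fourier transform of $\chi\Phi$ on $(1,R)$.

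To estimate $\partial_rF$, write $F=r^{i\mu}\tilde h(y)$. The inhomogeneous version of Eq.~\eqref{eq:h} integrates to
\[ 4y^{1-ik}\tilde h'(y)=\int_0^y\xi^{-ik}\Big[(1+\xi)^{-i\mu/2}\hat f_m-\Big(\omega^2-\frac{\lambda^2}{1+\xi}\Big)\tilde h\Big]d\xi . \]
As $k$ is real, Hardy's inequality gives $\|\partial_rF\|\lesssim(\omega^2+m^2)\|F\|+\|\hat f_m\|$. We combine this with Proposition \ref{prop:uniform} for $|m|\geq2$ and with Lemma \ref{lem:fixed} for $|m|\leq1$. For almost every $\omega$ this yields
\[ (|\omega|+|m|)\|F\|+\|\partial_rF\|\lesssim(1+|\omega|+|m|)^3\|\hat f_m(\omega)\| . \]
Plancherel's theorem, together with the energy estimate on $0\leq t\leq1$, proves the bound for the spacetime integral.

Finally, choose a cutoff $\beta(r)\in[0,1]$ with $\beta=1$ for $r\leq2\sqrt{1+C^2}$ and $\beta=0$ for $r\geq3\sqrt{1+C^2}$. The vector field $\partial_t+\beta\,\mathbf v\cdot\nabla$ is uniformly timelike on $r\geq1$, because $|(1-\beta)\mathbf v|\leq\frac12$. Its energy is therefore comparable to $\int|\partial\Phi|^2dx$, and its flux through the horizon is nonnegative. It is a Killing field for $r\geq R$, so the bulk term in the energy identity is controlled by the spacetime integral just estimated. This bounds the energy for all $t\geq0$.
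\end{proof}

\section{Appendix}

\subsection{The saddle point computation}\label{app:saddle}
We prove \eqref{eq:B0}. Here $\gamma=-2i/\nu$ and $\alpha=-ik$ is imaginary. The substitution $\gamma\xi=\rho^2$ in \eqref{eq:AB} gives
\[ B(z)=2z\,\gamma^{-1-\alpha}\int_0^{\infty e^{-i\pi/4}}e^{-i\nu z\rho^2/2}\rho^{1+\alpha}\varphi(\rho)\,d\rho,\qquad |\gamma^{-1-\alpha}|=\frac\nu2e^{\pi k/2}. \]
We split $\varphi=\ci\varphi_{-\nu}+\co\varphi_\nu$. Both terms are $O(1+|\log\rho|)$ at $\rho=0$. The function $\varphi_{-\nu}$ decays exponentially on the ray, so it contributes $O(z)$ to $B$.

For $\varphi_\nu$, the exponent in the integrand is
\[ -\frac{i\nu z}2\rho^2+i\nu\rho=-\frac{i\nu z}2\Big(\rho-\frac1z\Big)^2+\frac{i\nu}{2z}. \]
We deform the ray into the segment from $0$ to $(1+i)/(2z)$, followed by the half-line $\rho=z^{-1}+\ell e^{-i\pi/4}$, $\ell\geq-1/(\sqrt2z)$. This path stays in $|\arg\rho|\leq\pi/4$. On the segment the real part of the exponent is at most $-\nu|\rho|/(2\sqrt2)$, so the contribution to $B$ is again $O(z)$. On the half-line the real part equals $-\nu z\ell^2/2$. After rescaling $\ell$ by $z^{-1/2}$, dominated convergence shows that the integral over the half-line has modulus
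\[ |\co|\,z^{-1/2}\Big(\frac{2\pi}{\nu z}\Big)^{1/2}(1+o(1)),\qquad z\to0+ . \]
Hence $|B(z)|\to\sqrt{2\pi\nu}\,e^{\pi k/2}|\co|$.

\subsection{The resolvent for fixed $m$}\label{app:fixed}
We prove Lemma \ref{lem:fixed}. Let $h_+(y)=y^{ik/2}\varphi_\omega(\sqrt y)$ be the outgoing solution of Eq.~\eqref{eq:h}. Up to harmless factors, the kernel of $S_m(\omega)$ is
\[ (y')^{\alpha}\,h(\min\{y,y'\})\,h_+(\max\{y,y'\}), \]
divided by the Wronskian $y^{1+\alpha}(hh_+'-h'h_+)$. Near $y=0$ we have $h_+=O\big(y^{-\Re\alpha}(1+|\log y|)\big)$, locally uniformly in $\omega$, so the kernel is at most logarithmically singular. Both solutions are continuous in $\omega\neq0$ and holomorphic in $\Im\omega>0$, and the Wronskian does not vanish by Theorem \ref{thm:mode}. It remains to bound $S_m(\omega)$ for large and for small $\omega$.

\smallskip\noindent\emph{Large frequencies.} Let $\varpi=\omega-\mu X$. For a homogeneous solution of Eq.~\eqref{eq:psi}, write $\psi=e_++e_-$ and $\psi'=i\varpi(e_+-e_-)$. Then
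\[ e_\pm'=\pm i\varpi e_\pm+O\big(|\omega|^{-1}(|X'|+|Q-\varpi^2|)\big)(|e_+|+|e_-|). \]
The functions $X'$ and $Q-\varpi^2$ are integrable and independent of $\omega$, and $\Im\varpi=\Im\omega\geq0$. Volterra iteration from $\pm\infty$ therefore gives solutions $\psi_\pm=e^{\pm i\int\varpi}(1+O(|\omega|^{-1}))$ on all of $\R$, whose Wronskian has modulus $\sim2|\omega|$. The Green function of Eq.~\eqref{eq:psi} is thus $O(|\omega|^{-1}e^{-\Im\omega|s-s'|})$. Returning to $F$ multiplies it by a factor of modulus $(y'/y)^{\Im\omega/2}$ and by bounded factors. Since $\partial_s\log y=2/r\leq2$, we have $(y'/y)^{\Im\omega/2}\leq e^{\Im\omega|s-s'|}$. Hence $\|S_m(\omega)\|=O(|\omega|^{-1})$.

\smallskip\noindent\emph{Small frequencies, $m\neq0$.} Eq.~\eqref{eq:phi} reads
\[ (\rho\partial_\rho)^2\varphi=\Big(\lambda^2-k^2-\frac{\lambda^2}{1+\rho^2}-\omega^2\rho^2\Big)\varphi, \]
and $\lambda^2-k^2\to m^2$ as $\omega\to0$. Choose the ray $\arg\rho=\pm\pi/4$ on which $\arg(\omega\rho)\in[\pi/4,3\pi/4]$. There $\varphi_\omega$ decays and $\Re(-\omega^2\rho^2)\geq0$. For small $\omega$, the bracket thus has positive real part on the portion $|\rho|\geq\rho_0$ of the ray, with $\rho_0$ independent of $\omega$. On this portion $|\varphi_\omega|^2$ is convex in $\log|\rho|$, and hence nonincreasing.

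Normalize $\varphi_\omega$ to have Cauchy data of length $1$ at $\rho=1$. Every subsequential limit as $\omega\to0$ solves the equation with $\omega=0$ and is bounded at infinity along a ray. It is therefore a nonzero multiple of the solution that behaves like $\rho^{-|m|}$. This solution is not a multiple of $\rho^{-ik}h(\rho^2)$. Otherwise, constancy of $\Im(\rho\bar\varphi\varphi')$ would force $k=0$. Then $|\varphi|^2$ would be bounded and convex in $\log\rho\in\R$ and would tend to $0$ at infinity, which is impossible. So the normalized Wronskian stays away from $0$, and $S_m(\omega)$ is bounded near $\omega=0$.

\smallskip\noindent\emph{Small frequencies, $m=0$.} Now Eq.~\eqref{eq:phi} is Bessel's equation. Its regular and outgoing solutions are $J_\alpha(\omega\rho)$ and $H^{(1)}_\alpha(\omega\rho)$ with $\alpha=-i\omega$, and their Wronskian is $2i/(\pi\rho)$. For small $\omega$ and bounded $\rho$, the series expansions give
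\[ \rho^{-\alpha}J_\alpha(\omega\rho)=O(1),\qquad \rho^\alpha H^{(1)}_\alpha(\omega\rho)=O\big(\log|\omega|^{-1}+|\log\rho|\big). \]
Hence $\|S_0(\omega)\|\lesssim\log|\omega|^{-1}$ near $\omega=0$.

\end{document}
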